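\documentclass[11pt,a4paper]{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\card}[1]{\lvert#1\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}
\newtheorem*{example*}{Example}

\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Extremal abelian varieties]{The maximum and minimum number of points on abelian varieties over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $q$ and every $g$, the largest and the smallest number of rational points on an abelian variety of dimension $g$ over $\FF_q$. This is the optimal form of an inequality of Aubry, Haloui and Lachaud. We also prove an upper bound depending on the trace which, over a prime field, is attained for every dimension and every trace.
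\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be an abelian variety of dimension $g$ over $\FF_q$, where $q=p^n$, and put
$$m=[2q^{1/2}],\qquad \theta=2q^{1/2}-m,\qquad B=q+1+m,\qquad b=q+1-m.$$
Y.~Aubry, S.~Haloui and G.~Lachaud proved in \cite[Cor.~2.2 and 2.10]{AHL} that
\begin{equation}
\label{AHLbound}
b^g\leq\card{A(\FF_q)}\leq B^g.
\end{equation}
We sharpen this inequality in three ways. The first is to replace it by the exact values of
$$V_q(g)=\max_{\dim A=g}\card{A(\FF_q)}\quad\text{and}\quad v_q(g)=\min_{\dim A=g}\card{A(\FF_q)}.$$
They depend on the position of $\theta$ with respect to the four numbers
\begin{align*}
\theta_1&=\sqrt2-1=0.414\ldots, & \theta_2&=2\cos(2\pi/9)-1=0.532\ldots,\\
\theta_3&=(\sqrt5-1)/2=0.618\ldots, & \theta_4&=1-4\cos^2(3\pi/7)=0.801\ldots
\end{align*}
Take $U_2$, $L_2$, $L_3$ from Table \ref{MainTable}, and complete the two sequences by
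$$U_0=L_0=1,\qquad U_1=B-1,\qquad L_1=b+1,\qquad U_3=U_1U_2,$$
$$U_\ell=U_2U_{\ell-2},\qquad L_\ell=L_2L_{\ell-2}\qquad(\ell\geq4).$$

\begin{table}[htbp]
\renewcommand{\arraystretch}{1.3}
$$
\begin{array}{|c||c|c|c|}
\hline
\theta & U_2 & L_2 & L_3\\
\hline\hline
0\leq\theta<\theta_1 & (B-1)^2 & (b+1)^2 & (b+1)^3\\
\theta_1\leq\theta<\theta_2 & (B-1)^2 & b^2+2b-1 & (b+1)(b^2+2b-1)\\
\theta_2\leq\theta<\theta_3 & (B-1)^2 & b^2+2b-1 & b^3+3b^2-1\\
\theta_3\leq\theta<\theta_4 & B^2-B-1 & b^2+b-1 & (b+1)(b^2+b-1)\\
\theta_4\leq\theta<1 & B^2-B-1 & b^2+b-1 & b^3+2b^2-b-1\\
\hline
\end{array}
$$
\caption{The numbers $U_2$, $L_2$ and $L_3$.}
\label{MainTable}
\end{table}

Let $\nu$ be the $p$-adic valuation of $m$, and put
\begin{equation}
\label{Defe}
e=1\quad\text{if $n$ is even},\qquad e=n/\gcd(n,\nu)\quad\text{if $n$ is odd}.
\end{equation}
If $\rho$ is the remainder of $g$ modulo $e$, our main result (Theorem \ref{Main}) is that, for all $q$ and $g$,
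$$V_q(g)=B^{g-\rho}\,U_\rho,\qquad v_q(g)=b^{g-\rho}\,L_\rho.$$
Thus \eqref{AHLbound} is sharp precisely when $e$ divides $g$. The case $g=1$ is due to M.~Deuring and W.~Waterhouse \cite{Wat}, and the case $g=2$ can be read from \cite[\S4]{AHL}. The integer $e$ was introduced by E.~Howe and K.~Lauter \cite{HL}, who showed that $e=n$ for infinitely many powers of $2$. They used it to lower Serre's bound for the number of points on a curve by $\rho/2$. We find that $\rho/2$ can be replaced by $\rho$ when $\theta<\theta_3$ (Corollary \ref{Jacobians}).

The second improvement is not restricted to the fields with $e>1$. Write the Weil polynomial of $A$ as $\prod_{i=1}^g(t^2+x_it+q)$, and suppose that no $x_i$ is equal to $\pm m$. Then (Theorem \ref{Gap})
$$L_g\leq\card{A(\FF_q)}\leq U_g,$$
the upper bound for every $q$ and the lower bound for $q\geq81$. This applies to all simple abelian varieties over $\FF_q$ outside two isogeny classes. When $q$ is a square, these inequalities were proved by B.~Kadets \cite[\S2]{Kad}, with no restriction on the size of $q$. For non-square $q$ his general bound coincides with \eqref{AHLbound}, and he improves it by separate computations for $q\leq9$. The related problem for simple varieties of large dimension is studied in \cite{Kad} and \cite{Smith}, and for simple varieties over large square fields in \cite{BG}.

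The third improvement takes into account $\tau=x_1+\dots+x_g$. Write $\tau=kg+r$ with $k\in\ZZ$ and $0\leq r<g$. We prove (Theorem \ref{Upper}) that
$$\card{A(\FF_q)}\leq(q+1+k)^{g-r}(q+2+k)^r.$$
This refines the bound $(q+1+\tau/g)^g$ of H.-G.~Quebbemann and M.~Perret \cite[Th.~2.1]{AHL}. It was obtained in \cite[Prop.~2.4]{AHL} for $r=1$ and $r=g-1$, and a remark there extends it to $g\leq7$ under an additional hypothesis. Here no condition is needed, and if $q$ is prime the bound is attained for every $g$ and every possible $\tau$. We also give a lower bound which is exponential in $gm+\tau$ (Theorem \ref{Lower}), whereas that of \cite[Th.~2.9]{AHL} is linear. We do not determine the exact minimum for a prescribed trace.

The proofs use the method of auxiliary functions of C.~Smyth \cite{Smyth}, which J.-P.~Serre, and later \cite{AHL} and \cite{Kad}, applied to abelian varieties. The bounds depending on the trace are in \S\ref{subsec_upper} and \S\ref{subsec_lower}. In \S\ref{subsec_small} we show that a nonzero totally real algebraic integer whose conjugates exceed $-\theta_3$ has trace at least equal to its degree, and we find the cases of equality. This leads to the bounds of \S\ref{subsec_gap}. The numbers $V_q(g)$ and $v_q(g)$ are computed in Section \ref{sec_extremal}, and Section \ref{sec_jac} records the consequences for Jacobians.

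\section{Abelian varieties}
\label{sec_abvar}

\subsection{Upper bounds}
\label{subsec_upper}

Call a finite family $z_1,\dots,z_\ell$ of real numbers \emph{stable} if $\prod(t-z_i)\in\ZZ[t]$, and an \emph{orbit} if this polynomial is moreover irreducible. Every stable family is a union of orbits. If $Q\in\ZZ[t]$ vanishes at no member of a stable family, then $\prod Q(z_i)$ is a nonzero integer, and so
\begin{equation}
\label{Norm}
\sum_{i=1}^{\ell}\log\card{Q(z_i)}\geq0.
\end{equation}
As in \cite{AHL}, the family $[x_1,\dots,x_g]$ of the introduction is called the \emph{type} of $A$. It is stable and lies in $[-2q^{1/2},2q^{1/2}]$, the trace of Frobenius is $-\tau$, and
\begin{equation}
\label{Card}
\card{A(\FF_q)}=\prod_{i=1}^g(q+1+x_i).
\end{equation}
By Serre's inequality \cite{Serre}, $\card{\tau}\leq gm$. We shall use two consequences of the Honda--Tate theorem.

\smallskip
(H1) For each integer $a$ with $\card{a}\leq m$ there is, up to isogeny, exactly one simple abelian variety $S_a$ whose type contains $a$, and this type is $[a,\dots,a]$. The varieties $S_a$ and $S_{-a}$ are quadratic twists of each other. They are elliptic curves if $q$ is prime or if $p\nmid a$ \cite{Wat}. The dimension of $S_m$ is the integer $e$ of \eqref{Defe} \cite[Prop.~5]{HL}.

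\smallskip
(H2) A stable family in $[-2q^{1/2},2q^{1/2}]$ whose product is prime to $p$ is the type of an ordinary abelian variety \cite[Th.~3.3]{Howe}.

\smallskip
The next lemma says that no stable family is more concentrated than the most balanced family of integers with the same size and the same sum.

\begin{lemma}
\label{Convex}
Let $x_1,\dots,x_g$ be a stable family with sum $kg+r$, where $k\in\ZZ$ and $0\leq r<g$. Let $\phi$ be differentiable and strictly convex on an open interval containing $k$, $k+1$ and the $x_i$. Then
$$\sum_{i=1}^g\phi(x_i)\geq(g-r)\phi(k)+r\phi(k+1),$$
with equality if and only if every $x_i$ is $k$ or $k+1$.
\end{lemma}

\begin{proof}
After a translation we may assume $k=0$. Adding an affine function to $\phi$ changes both sides by the same amount, so we may also assume $\phi(0)=\phi(1)=0$. Put $u=-\phi'(0)>0$ and $v=\phi'(1)>0$, and let $\mu=uv/(u+v)$, so that $0<\mu<\min(u,v)$. By convexity,
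$$\phi(x)\geq\max\bigl(-ux,\ v(x-1)\bigr)\geq-\mu.$$
We claim that
\begin{equation}
\label{AuxConvex}
\phi(x)>\mu\log\card{x(x-1)}\qquad\text{if } x\neq0,1.
\end{equation}
If $0<x<1$, the right hand side is at most $-\mu\log4<-\mu$. If $x$ is at distance $\delta>0$ from $[0,1]$, then $\phi(x)\geq\mu\delta$ and $\card{x(x-1)}=\delta+\delta^2$. Now $\delta+\delta^2<\exp\delta$, because $1-\delta^2/2+\delta^3/6\geq1/3$ for $\delta\geq0$. This proves \eqref{AuxConvex}.

The $x_i$ different from $0$ and $1$ form a stable family. If it is not empty, \eqref{AuxConvex} and \eqref{Norm} give $\sum\phi(x_i)>0$. If it is empty, the sum is $0$.
\end{proof}

\begin{theorem}
\label{Upper}
Let $A/\FF_q$ have dimension $g$ and trace $-\tau$, and write $\tau=kg+r$ with $k\in\ZZ$ and $0\leq r<g$. Then
$$\card{A(\FF_q)}\leq(q+1+k)^{g-r}(q+2+k)^r,$$
with equality if and only if every $x_i$ is $k$ or $k+1$. If $q$ is prime, the bound is attained for every $g$ and every integer $\tau$ with $\card{\tau}\leq gm$.
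\end{theorem}

\begin{proof}
Serre's inequality gives $k\geq-m>-(q+1)$. We may therefore apply Lemma \ref{Convex} to $\phi(x)=-\log(q+1+x)$, and conclude by \eqref{Card}. If $q$ is prime, the product $S_k^{g-r}\times S_{k+1}^r$ of elliptic curves gives equality (note that $k+1\leq m$ if $r>0$).
\end{proof}

\begin{remark*}
For arbitrary $q$, it follows from (H1) that the bound is attained exactly when $\dim S_k$ divides $g-r$ and, if $r>0$, $\dim S_{k+1}$ divides $r$. This holds if $p\nmid k(k+1)$, and it always holds after multiplying $g$ and $\tau$ by a suitable integer. Hence, over every finite field, Theorem \ref{Upper} is the best possible upper bound for $\card{A(\FF_q)}^{1/g}$ as a function of $\tau/g$.
\end{remark*}

\subsection{Lower bounds}
\label{subsec_lower}

In this subsection $q\geq5$, so that $b\geq2$. Put
$$Z=m+2q^{1/2},\qquad\alpha=\frac{b\log(1+Z/b)-\log(1+Z)}{Z-\log(1+Z)}.$$
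Since $\log(1+Z)<b\log(1+Z/b)<Z$, we have $0<\alpha<1$.

\begin{lemma}
\label{Exp}
If $z_1,\dots,z_\ell$ is a stable family in $(-1,Z]$ with sum $d$, then
$$\prod_{i=1}^\ell(b+z_i)\geq b^\ell\exp(\alpha d/b).$$
Moreover, $\alpha\geq3/4$ if $q\geq81$.
\end{lemma}

\begin{proof}
Let $f(z)=b\log(1+z/b)-\alpha z-(1-\alpha)\log(1+z)$. Then $f(0)=f(Z)=0$, and
$$f'(z)=\frac{\alpha z(z_0-z)}{(1+z)(b+z)},\qquad\text{where } z_0=\frac{(1-\alpha)b-1}{\alpha}.$$
By Rolle's theorem $0<z_0<Z$. So $f$ decreases on $(-1,0]$, increases on $[0,z_0]$ and decreases on $[z_0,Z]$, whence $f\geq0$ on $(-1,Z]$. Summing over the family, and applying \eqref{Norm} to $Q=t+1$, we get $b\sum\log(1+z_i/b)\geq\alpha d$.

If $q\geq81$, then $Z\geq36$ and $Z/b\leq4q^{1/2}/(q^{1/2}-1)^2\leq9/16$. Since $\log(1+t)\geq2t/(2+t)$ for $t\geq0$, and $5Z/41\geq\log(1+Z)$ for $Z\geq36$, we obtain
$$b\log(1+Z/b)\geq\tfrac{32}{41}Z\geq\tfrac34Z+\tfrac14\log(1+Z).$$
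This is equivalent to $\alpha\geq3/4$.
\end{proof}

Taking $z_i=m+x_i\in[-\theta,Z]$ in the lemma gives:

\begin{theorem}
\label{Lower}
Let $q\geq5$, and let $A/\FF_q$ have dimension $g$ and trace $-\tau$. Then
$$\card{A(\FF_q)}\geq b^g\exp\Bigl(\frac{\alpha}{b}\,(gm+\tau)\Bigr).$$
\end{theorem}

\begin{remarks*}
(i) This is stronger than the bound $b^g+(b-1)^{g-1}(gm+\tau)$ of \cite[Th.~2.9]{AHL} as soon as $(1-1/b)^{g-1}\leq\alpha$ and $\tau>-gm$.

(ii) The variety $S_m$ shows that $\alpha$ cannot be replaced by a number larger than $\alpha_0=(b/2m)\log(1+2m/b)$. Since $Z=2m+O(1)$, the definition of $\alpha$ gives $\alpha=\alpha_0+O(q^{-1}\log q)$.
\end{remarks*}

\subsection{Algebraic integers of small trace}
\label{subsec_small}

Five orbits play a special role. They are the sets of roots of the polynomials in Table \ref{Blocks}. Observe that each of them consists of units smaller than $3$.

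\begin{table}[htbp]
\renewcommand{\arraystretch}{1.3}
$$
\begin{array}{|c|l||c|c|c|}
\hline
j & P_j(t) & \text{least root} & \text{sum of the roots} & \prod(b+z_i)\\
\hline\hline
0 & t-1 & 1 & 1 & b+1\\
1 & t^2-2t-1 & -\theta_1 & 2 & b^2+2b-1\\
2 & t^3-3t^2+1 & -\theta_2 & 3 & b^3+3b^2-1\\
3 & t^2-t-1 & -\theta_3 & 1 & b^2+b-1\\
4 & t^3-2t^2-t+1 & -\theta_4 & 2 & b^3+2b^2-b-1\\
\hline
\end{array}
$$
\caption{The special orbits.}
\label{Blocks}
\end{table}

\begin{lemma}
\label{SmythLemma}
Let $z_1,\dots,z_\ell$ be an orbit in $(-1,\infty)$ with sum $d$, other than $\{0\}$ and the orbits of $P_0$, $P_3$, $P_4$. Then $d\geq\frac43\lceil\ell/2\rceil$.
\end{lemma}

\begin{proof}
If $\ell=1$, then $d\geq2$. Assume $\ell\geq2$. Smyth's theorem \cite{Smyth} states that the trace of a totally positive algebraic integer is at least $1.7719$ times its degree, unless its minimal polynomial is one of
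$$t-1,\quad t^2-3t+1,\quad t^3-5t^2+6t-1,\quad t^4-7t^3+13t^2-7t+1,\quad t^4-7t^3+14t^2-8t+1.$$
Apply it to $z_1+1$. The first three exceptions correspond to $\{0\}$, $P_3$ and $P_4$. For the last two, $\ell=4$ and $d=3>8/3$. In all other cases $d\geq0.7719\,\ell$, which is enough if $\ell$ is even or $\ell\geq7$. For $\ell=3$ and $\ell=5$ it gives $d\geq3$ and $d\geq4$ respectively, because $d$ is an integer.
\end{proof}

When the orbit lies to the right of $-\theta_3$, a stronger inequality holds.

\begin{lemma}
\label{Key}
Let $z_1,\dots,z_\ell$ be an orbit in $(-\theta_3,\infty)$, other than $\{0\}$ and the orbits of $P_0$, $P_1$, $P_2$. Then
$$\sum_{i=1}^\ell z_i>\ell,\qquad\text{and}\qquad\prod_{i=1}^\ell(c-1+z_i)>c^\ell\quad\text{for every } c\geq64.$$
\end{lemma}

\begin{proof}
Put $w_i=z_i-1$, and consider the function
\begin{multline*}
G(w)=64\log(1+w/64)-0.8\log\card{w+1}-0.1\log\card{w}-0.35\log\card{w^2+w-1}\\
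-0.2\log\card{w^2-2}-0.15\log\card{w^3-3w-1}.
\end{multline*}
The five polynomials occurring here are $t$, $P_0$, $P_3$, $P_1$, $P_2$ evaluated at $t=w+1$. None of them vanishes at any $w_i$; for $P_3$ this is because one of its roots is $-\theta_3$. We shall prove that $G(w)>0$ whenever $w>-1-\theta_3$ is not one of their roots. Granting this, \eqref{Norm} gives $\sum64\log(1+w_i/64)>0$. Both assertions follow, since
$$64\log(1+w/64)\leq c\log(1+w/c)\leq w\qquad(c\geq64,\ w>-64).$$

(a) \emph{The range $w\geq5$.} Each of the five polynomials is at most $(w+1)^j$ in absolute value, where $j$ is its degree. Hence
$$G(w)\geq64\log(1+w/64)-2.45\log(1+w).$$
The right hand side is increasing for $w\geq5$, and it exceeds $0.4$ at $w=5$.

\begin{table}[htbp]
\renewcommand{\arraystretch}{1.15}
$$
\begin{array}{|c||r|r|r|}
\hline
I & a\quad & G(a) & G'(a)\\
\hline\hline
(-1.618,\,-1.532) & -1.573 & 0.030 & 0.032\\
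(-1.532,\,-1.414) & -1.486 & 0.056 & 0.029\\
(-1.414,\,-1) & -1.320 & 0.076 & 0.047\\
(-1,\,-0.347) & -0.540 & 0.071 & -0.005\\
(-0.347,\,0) & -0.160 & 0.079 & 0.016\\
(0,\,0.618) & 0.160 & 0.102 & -0.015\\
(0.618,\,1.414) & 1.000 & 0.273 & -0.165\\
(1.414,\,1.879) & 1.700 & 0.380 & 0.143\\
(1.879,\,5) & 2.720 & 0.043 & -0.004\\
\hline
\end{array}
$$
\caption{Values of $G$ and $G'$. The points $a$ are exact, and the other entries are given with an error less than $10^{-3}$.}
\label{Tangents}
\end{table}

(b) \emph{The range $-1-\theta_3<w<5$.} The five polynomials have nine roots $\xi$ in all, the least being $-1-\theta_3$. They cut this range into the nine intervals $I$ of Table \ref{Tangents}. Let $c_\xi>0$ be the coefficient attached in $G$ to the polynomial vanishing at $\xi$. Then $\sum c_\xi=2.45$ and $\card{w-\xi}<7$, so that
$$G''(w)=\sum_\xi\frac{c_\xi}{(w-\xi)^2}-\frac{64}{(64+w)^2}>\frac{2.45}{49}-\frac{64}{62^2}>0.$$
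Thus $G$ is convex on each $I$, and for any $a\in I$ it is bounded below on $I$ by
$$G(a)-\card{G'(a)}\cdot\mathrm{length}(I).$$
For the point $a$ given in the table, this number is positive in each of the nine cases.
\end{proof}

\subsection{Bounds depending on the multiplicity of $\pm m$}
\label{subsec_gap}

We first collect some properties of the sequences $U_\ell$ and $L_\ell$.

\begin{lemma}
\label{Sequences}
Let $i,j\geq0$.
\begin{enumerate}
\item We have $U_iU_j\leq U_{i+j}\leq B^jU_i$.
\item If $b\geq2$, then $L_{i+j}\leq L_iL_j$. If moreover $j\geq3$, then $L_{i+j}\geq b^jL_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) follows from $U_1^2\leq U_2\leq BU_1$, since $U_\ell=U_2^{[\ell/2]}U_1^{\ell-2[\ell/2]}$. For (ii), every row of Table \ref{MainTable} satisfies
$$b^2+b-1\leq L_2\leq L_1^2,\qquad L_3\leq L_1L_2,\qquad L_2^3\leq L_3^2.$$
The last inequality needs checking only in the third and fifth rows, where $L_3^2-L_2^3$ is respectively
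$$(2b-1)(b^2+2b-2)\quad\text{and}\quad b^5+2b^4-b^3-3b^2-b+2.$$
It follows that
\begin{equation}
\label{Sandwich}
L_2^{i/2}\leq L_i\leq L_1L_2^{(i-1)/2},
\end{equation}
with equality on the left when $i$ is even. This gives $L_{i+j}\leq L_iL_j$ when $i+j$ is even. Suppose that $i$ is odd and $j$ is even. Then $L_{i+j}=L_iL_j$ unless $i=1$ and $j\geq2$, and that case follows from $L_3\leq L_1L_2$. Finally, if $j\geq3$, then \eqref{Sandwich} gives
$$\frac{L_{i+j}}{L_i}\geq\frac{L_2^{(j+1)/2}}{L_1}\geq b^{j-3}\,\frac{(b^2+b-1)^2}{b+1}\geq b^j.\qedhere$$
\end{proof}

\begin{theorem}
\label{Gap}
Let $A/\FF_q$ be an abelian variety of type $[x_1,\dots,x_g]$.
\begin{enumerate}
\item If exactly $\ell$ of the $x_i$ are different from $m$, then
$$\card{A(\FF_q)}\leq B^{g-\ell}U_\ell.$$
\item If $q\geq81$ and exactly $\ell$ of the $x_i$ are different from $-m$, then
$$\card{A(\FF_q)}\geq b^{g-\ell}L_\ell.$$
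\end{enumerate}
\end{theorem}

\begin{proof}
Put $z_i=m-x_i$ in case (i) and $z_i=m+x_i$ in case (ii). The nonzero $z_i$ form a stable family of size $\ell$ in $[-\theta,m+2q^{1/2}]$. By \eqref{Card}, we have to prove for this family that
$$\prod(B-z_i)\leq U_\ell,\qquad\text{respectively}\qquad\prod(b+z_i)\geq L_\ell.$$
By Lemma \ref{Sequences}, it is enough to treat a single nonzero orbit $z_1,\dots,z_\ell$. Let $d$ be its sum. Note that, for $1\leq j\leq4$, the orbit of $P_j$ can occur only if $\theta\geq\theta_j$.

\medskip
(i) Suppose $\theta<\theta_3$. Then $d\geq\ell$, by Lemma \ref{Key} and Table \ref{Blocks}. The inequality between the arithmetic and geometric means gives $\prod(B-z_i)\leq(B-1)^\ell=U_\ell$.

Suppose $\theta\geq\theta_3$. For the three orbits excluded in Lemma \ref{SmythLemma} we have
$$P_0(B)=U_1,\qquad P_3(B)=U_2,\qquad P_4(B)=U_3-B.$$
For any other orbit, put $h=\lceil\ell/2\rceil$, so that $d\geq4h/3$. Compare the means of the numbers $B-z_i$, together with one extra term $B$ if $\ell$ is odd. This gives
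$$B^{2h-\ell}\prod(B-z_i)\leq\Bigl(B-\frac{d}{2h}\Bigr)^{2h}\leq\Bigl(B-\frac23\Bigr)^{2h}\leq U_2^h,$$
the last step because $B\geq5$. Since $U_2^h=U_{2h}\leq B^{2h-\ell}U_\ell$, the result follows.

\medskip
(ii) Here $b\geq(q^{1/2}-1)^2\geq64$. Suppose $\theta<\theta_3$. When they occur, the orbits of $P_0$, $P_1$, $P_2$ give the products $L_1$, $L_2$, $L_3$. For any other orbit, Lemma \ref{Key} with $c=b+1$ gives $\prod(b+z_i)>L_1^\ell\geq L_\ell$.

Suppose $\theta\geq\theta_3$. When they occur, the orbits of $P_0$, $P_3$, $P_4$ give the products $L_1$, $L_2$, $L_3$. For any other orbit, Lemmas \ref{Exp} and \ref{SmythLemma} show that $\alpha d\geq h=\lceil\ell/2\rceil$, and that
$$\prod(b+z_i)\geq b^\ell\Bigl(1+\frac1b\Bigr)^h=(b^2+b)^{[\ell/2]}(b+1)^{\ell-2[\ell/2]}\geq L_2^{[\ell/2]}L_1^{\ell-2[\ell/2]}\geq L_\ell.\qedhere$$
\end{proof}

\begin{corollary}
Let $A/\FF_q$ be simple of dimension $g$, and isogenous neither to $S_m$ nor to $S_{-m}$. Then $\card{A(\FF_q)}\leq U_g$, and $\card{A(\FF_q)}\geq L_g$ if $q\geq81$. \qed
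\end{corollary}

Under a condition of non-divisibility by $p$, Theorem \ref{Gap} cannot be improved.

\begin{proposition}
\label{Existence}
Assume that $p$ divides none of the integers $P_j(m)$, $0\leq j\leq4$. This is the case if $p\mid m$. Then for every $\ell\geq0$ there are abelian varieties $A_\ell^+$ and $A_\ell^-$ of dimension $\ell$, whose types do not contain $m$ and $-m$ respectively, such that
$$\card{A_\ell^+(\FF_q)}=U_\ell,\qquad\card{A_\ell^-(\FF_q)}=L_\ell.$$
\end{proposition}

\begin{proof}
If $p\mid m$, then $P_j(m)\equiv P_j(0)=\pm1\pmod p$. Let $j=0$, or let $j\geq1$ with $\theta\geq\theta_j$. The roots $z_i$ of $P_j$ lie in $[-\theta,3]$, so the numbers $m-z_i$ lie in $[-2q^{1/2},2q^{1/2}]$. Their product $P_j(m)$ is prime to $p$. By (H2) there are abelian varieties of types $[m-z_i]$ and $[z_i-m]$, and they have $P_j(B)$ and $\prod(b+z_i)$ points. Comparing Tables \ref{MainTable} and \ref{Blocks}, we see that $U_\ell$ and $L_\ell$ are realized by products of these varieties, of total dimension $\ell$.
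\end{proof}

\section{Extremal abelian varieties}
\label{sec_extremal}

\begin{theorem}
\label{Main}
Let $q$ be any prime power and let $g\geq1$. Let $\rho$ be the remainder of $g$ modulo the integer $e$ of \eqref{Defe}. Then
$$V_q(g)=(q+1+m)^{g-\rho}\,U_\rho,\qquad v_q(g)=(q+1-m)^{g-\rho}\,L_\rho.$$
\end{theorem}

\begin{proof}
If $e=1$, then $\rho=0$, and the bounds \eqref{AHLbound} are attained by $S_m^g$ and $S_{-m}^g$.

Assume $e>1$. Then $p\mid m$, and $e$ divides the odd integer $n$, so that $n\geq e\geq3$. The prime powers below $81$ with odd exponent at least $3$ are $8$, $27$ and $32$. For them $m=5$, $10$ and $11$, which is prime to $p$. Hence $q\geq81$, and both parts of Theorem \ref{Gap} are available.

Let $A$ have dimension $g$, and let $\ell$ be the number of $x_i$ different from $m$. Decompose $A$, up to isogeny, into simple factors. By (H1), the multiplicity $g-\ell$ of $m$ is divisible by $e$. Therefore $\ell=\rho$ or $\ell\geq\rho+3$. Theorem \ref{Gap}(i) and Lemma \ref{Sequences}(i) give
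$$\card{A(\FF_q)}\leq B^{g-\ell}U_\ell\leq B^{g-\rho}U_\rho.$$
Likewise, the number $\ell'$ of $x_i$ different from $-m$ satisfies $\ell'=\rho$ or $\ell'\geq\rho+3$. Theorem \ref{Gap}(ii) and Lemma \ref{Sequences}(ii) give
$$\card{A(\FF_q)}\geq b^{g-\ell'}L_{\ell'}\geq b^{g-\rho}L_\rho.$$
Since $p\mid m$, Proposition \ref{Existence} applies, and the two bounds are attained by
$$S_m^{(g-\rho)/e}\times A_\rho^+\qquad\text{and}\qquad S_{-m}^{(g-\rho)/e}\times A_\rho^-.\qedhere$$
\end{proof}

The same argument yields the optimal form of Serre's inequality for abelian varieties.

\begin{corollary}
\label{Trace}
The largest value of $\card{\tau}$ for an abelian variety of dimension $g$ over $\FF_q$ is
$$gm-\rho\quad\text{if }\theta<\theta_3,\qquad gm-\lceil\rho/2\rceil\quad\text{if }\theta\geq\theta_3.$$
\end{corollary}

\begin{proof}
By twisting, it suffices to maximize $\tau$. The integer $gm-\tau$ is the sum of the nonzero numbers $m-x_i$, and there are $\ell\geq\rho$ of these. This sum is at least $\ell/2$ by Lemma \ref{SmythLemma} and Table \ref{Blocks}. If $\theta<\theta_3$, it is at least $\ell$ by Lemma \ref{Key} and the same table. The variety with $V_q(g)$ points constructed above gives equality.
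\end{proof}

\begin{example*}
For $q=2^7$ we have $m=22$, $e=7$ and $\theta=0.627\ldots$, so that $B=151$, $b=107$, $U_2=22649$ and $L_2=11555$. Thus
$$V_q(3)=150\cdot22649=3397350,\qquad v_q(3)=108\cdot11555=1247940,$$
whereas the bounds in \eqref{AHLbound} are $3442951$ and $1225043$. The fields with $7^5$, $2^{11}$ and $2^{29}$ elements also have $e>1$. They belong to the first, second and fifth rows of Table \ref{MainTable}.
\end{example*}

\section{Jacobians}
\label{sec_jac}

\subsection{Bounds for curves and their Jacobians}

Let $C/\FF_q$ be a smooth, projective, absolutely irreducible curve of genus $g\geq1$, with $N$ rational points and Jacobian $J_C$. Then $\tau=N-q-1$. Denote by $J_q(g)$ and $j_q(g)$ the largest and the smallest value of $\card{J_C(\FF_q)}$ in genus $g$. Theorems \ref{Upper}, \ref{Lower}, \ref{Main} and Corollary \ref{Trace} give at once:

\begin{corollary}
\label{Jacobians}
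Write $N=q+1+kg+r$ with $k\in\ZZ$ and $0\leq r<g$.
\begin{enumerate}
\item We have $\card{J_C(\FF_q)}\leq(q+1+k)^{g-r}(q+2+k)^r$.
\item If $q\geq5$, then $\card{J_C(\FF_q)}\geq b^g\exp\bigl(\alpha(N-q-1+gm)/b\bigr)$.
\item We have $b^{g-\rho}L_\rho\leq j_q(g)\leq J_q(g)\leq B^{g-\rho}U_\rho$.
\item If $\theta<\theta_3$, then $\card{N-q-1}\leq gm-\rho$. \qed
\end{enumerate}
\end{corollary}

\subsection{Discussion}

(i) If $e>1$ and $g=2$, then $\rho=2$, and the bounds in Corollary \ref{Jacobians}(iii) are exactly the values of $j_q(2)$ and $J_q(2)$ found in \cite[Th.~4.1 and 4.2]{AHL}. In higher genus we do not claim that they are attained by Jacobians. When $g$ is large with respect to $q$, the lower bounds of \cite[\S3]{AHL} and \cite{LZ}, which use the existence of the curve, are the relevant ones.

(ii) Corollary \ref{Jacobians}(iv) doubles the gain $\rho/2$ of \cite[Th.~4]{HL}. Corollary \ref{Trace} shows that any further gain must use a property of Jacobians not shared by all abelian varieties.

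(iii) For a prescribed trace, two problems are left open. One is the exact maximum when $q$ is not prime and the divisibility conditions following Theorem \ref{Upper} fail. The other is the exact minimum, for which one has Theorem \ref{Lower} and the convexity bound of Perret, as refined in \cite[Prop.~2.15]{AHL}. We also do not know whether the hypothesis $q\geq81$ can be removed from Theorem \ref{Gap}(ii). None of this affects Theorem \ref{Main}.

\end{document}
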